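\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}{Question}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lh}{\widehat{L}^p}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Interpolation of weighted Sobolev spaces]{Necessary and sufficient conditions for the interpolation of weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

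\begin{document}
\begin{abstract}
Cwikel and Einav gave upper and lower bounds for the complex interpolation space between $W^{1,p}(U,\omega_0)$ and $W^{1,p}(U,\omega_1)$, and deduced a Stein--Weiss formula when $\log(\omega_0/\omega_1)$ is Lipschitz. We describe this space exactly and characterise the weights for which the formula holds. The weights need only be locally bounded above and below. On any open set, and for $1<p\le2$, the formula is equivalent to a bound on fluxes through the level sets of $\omega_0/\omega_1$, and this range of $p$ is sharp. On $\R^d$, and for all $1<p<\infty$, the spaces form an interpolation scale on an open interval of parameters if and only if $\log(\omega_0/\omega_1)$ satisfies a div--curl inequality. We also show that the Lipschitz condition is, up to bounded perturbations, the weakest possible condition on the quotient alone, and that the formula holds for positive powers of every log-concave weight.
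\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Goals and aims}
Let $\omega_0$ and $\omega_1$ be weight functions on an open set $U\subset\R^d$, and put $\omega_s=\omega_0^{1-s}\omega_1^s$ for $s\in\R$. By the Stein--Weiss theorem \cite{SW}, $[L^p(\omega_0),L^p(\omega_1)]_\theta=L^p(\omega_\theta)$. The corresponding formula for Sobolev spaces would be
\begin{equation}\label{eq:SW}
[W^{1,p}(U,\omega_0),W^{1,p}(U,\omega_1)]_\theta=W^{1,p}(U,\omega_\theta).
\end{equation}
This paper is devoted to two questions.

\begin{ques}
What is the space on the left side of \eqref{eq:SW}?
\end{ques}
\begin{ques}\label{q:two}
For exactly which weights does \eqref{eq:SW} hold?
\end{ques}

The closest earlier results that we know of are the following.

\textbf{Regular weights.} For $U=\R^d$ and $1<p<\infty$, L\"ofstr\"om \cite{Lo} proved \eqref{eq:SW} for polynomially regular weights. For local Muckenhoupt $A_p$ weights it follows from the work of Rychkov \cite{Ry} and of Sickel, Skrzypczak and Vyb\'iral \cite{SSV}. The latter authors remark that necessary conditions on the weights seem to be unknown in their setting. For power weights see Roodenburg \cite{Ro} and the references there.

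\textbf{The theorem of Cwikel and Einav.} In \cite{CE} the weights may be very irregular, but $r_\omega=\omega_0/\omega_1$ is locally Lipschitz. Let
$$\mathcal W^p=\{\phi\in W^{1,p}(U,\omega_\theta):\ \phi\,\nabla\log r_\omega\in L^p(\omega_\theta)\}.$$
The main theorem of \cite{CE} places the interpolation space between the closure in $\mathcal W^p$ of the compactly supported Lipschitz functions and $W^{1,p}(U,\omega_\theta)$. It gives \eqref{eq:SW} when $\log r_\omega$ is Lipschitz and suitable density properties hold, as they do for $U=\R^d$. Whether \eqref{eq:SW} can fail at all is left open there.

All these results give sufficient conditions for \eqref{eq:SW}. Our aim is to find conditions which are also necessary. Roughly speaking, the requirement $\phi\nabla\log r_\omega\in L^p$ of \cite{CE} has to be relaxed to $\phi\nabla\log r_\omega\in L^p+\nabla L^p$.

\begin{remark}
Question \ref{q:two} is an instance of the problem of interpolation of subspaces; see \cite{Ja,IK,ACK}. Here the subspaces have infinite codimension, and we do not have bounded projections onto them at our disposal.
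\end{remark}

\subsection{The setting of the problem}
Throughout, $1\le p<\infty$ and $0<\theta<1$. The weights $\omega_0,\omega_1$ are measurable and satisfy the \emph{compact boundedness condition} of \cite{CE}: on each compact subset of $U$ they lie between two positive constants. We put
$$g=\tfrac1p\log(\omega_1/\omega_0),\qquad v_s=\omega_s^{1/p}=v_0e^{sg},\qquad X_s=W^{1,p}(U,\omega_s).$$
For a function $\phi$ and a vector field $\Phi$ let
$$D\phi=(\phi,\nabla\phi),\qquad D'\Phi=(\dv\Phi,\Phi),\qquad\text{so that}\quad D\phi\cdot D'\Phi=\dv(\phi\Phi).$$
We regard $\C^{d+1}$-valued functions as scalar functions on $U\times\{0,\dots,d\}$ and write
$$\norm f_s=\norm{v_sf}_{L^p},\qquad \norm\phi_s=\norm{D\phi}_s,\qquad \norm\Phi_s^*=\norm{v_s^{-1}D'\Phi}_{L^{p'}}.$$
Thus $X_s$ is the Banach space of all $\phi\in W^{1,1}_{loc}(U)$ with $\norm\phi_s<\infty$. A \emph{test field} is an element of $C_c^\infty(U,\C^d)$. Equality of spaces includes equivalence of norms. For $a<s<b$ we abbreviate
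$$Y_s^{a,b}=[X_a,X_b]_{(s-a)/(b-a)}.$$

To each level $n\in\Z$ we attach a set and a weight:
$$E_n=\{x\in U: g(x)\le n\},\qquad w_n=\max\{e^{\theta n}v_0,\ e^{(\theta-1)n}v_1\}.$$
The weight $w_n$ equals $v_\theta$ where $g=n$, and $w_n/v_\theta$ grows exponentially with $|g-n|$.

\begin{definition}
A \emph{corrector} for $\phi\in X_\theta$ at level $n$ is a function $u$ such that $\one_{E_n}D\phi+u=D\beta$ for some $\beta\in W^{1,1}_{loc}(U)$. We let $\kappa_n(\phi)$ be the infimum of $\norm{w_nu}_{L^p}$ over all such $u$.
\end{definition}

By the definition of weak gradients, $u\in L^1_{loc}$ is a corrector if and only if
\begin{equation}\label{eq:corr}
\int_Uu\cdot D'\Phi\,dx=-\int_{E_n}\dv(\phi\Phi)\,dx\quad\text{for all test fields }\Phi.
\end{equation}
So for $p>1$ the Hahn--Banach theorem gives
\begin{equation}\label{eq:flux}
\kappa_n(\phi)=\sup\Big\{\Big|\int_{E_n}\dv(\phi\Phi)\,dx\Big|:\ \norm{w_n^{-1}D'\Phi}_{L^{p'}}\le1\Big\}.
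\end{equation}
For smooth data this integral is the flux of $\phi\Phi$ through the surface $\{g=n\}$.

\subsection{Main results}
Our first theorem replaces the two inclusions of \cite{CE} by an identity. The circle $\T$ carries normalised Lebesgue measure.

\begin{theorem}\label{thm:main}
Let $U$ be any open subset of $\R^d$.
\begin{enumerate}[(i)]
\item If $p>1$, then $[X_0,X_1]_\theta$ consists exactly of those $\phi\in X_\theta$ for which
$$[\phi]=\sup\Big\{\Big|\sum_n\int_{E_n}\dv(\phi\Phi_n)\,dx\Big|:\ \Big\|\sum_ne^{-int}w_n^{-1}D'\Phi_n\Big\|_{L^{p'}(U\times\T)}\le1\Big\}$$
is finite, the supremum being over finite families of test fields. Its norm is equivalent to $\norm\phi_\theta+[\phi]$, with constants depending only on $p$ and $\theta$. For $p=2$ we have $[\phi]^2=\sum_n\kappa_n(\phi)^2$.
\item For every $p\ge1$, every $\phi\in[X_0,X_1]_\theta$ and every test field $\Phi$,
$$\Big|\int_Ug\,\dv(\phi\Phi)\,dx\Big|\le\frac{1}{\min\{\theta,1-\theta\}}\norm\phi_{[X_0,X_1]_\theta}\norm\Phi_\theta^*.$$
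\item If $p\ge1$ and $g$ is locally Lipschitz, then the whole of $\mathcal W^p$ is contained in $[X_0,X_1]_\theta$, and $\norm\phi_{[X_0,X_1]_\theta}\le C(\norm\phi_\theta+\norm{v_\theta\phi\nabla g}_{L^p})$ with an absolute constant $C$.
\end{enumerate}
\end{theorem}

Part (i) comes from duality and the discrete description of the complex method; Lemma \ref{lem:mean} is a version which includes $p=1$. The main work of the paper is to show that much simpler conditions decide whether \eqref{eq:SW} holds. Consider the following statements.
\begin{itemize}
\item[(C)] $[X_0,X_1]_\theta=X_\theta$. This is \eqref{eq:SW}.
\item[(R)] There is $M$ such that $\big(\sum_n\kappa_n(\phi)^p\big)^{1/p}\le M\norm\phi_\theta$ for all $\phi\in X_\theta$.
\item[(F)] There is $M$ such that $\kappa_n(\phi)\le M\norm\phi_\theta$ for all $\phi\in X_\theta$ and $n\in\Z$.
\end{itemize}
We shall see in \S\ref{sec:pre} that (R) is the real interpolation formula $(X_0,X_1)_{\theta,p}=X_\theta$. For $p>1$, condition (F) is the flux inequality
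$$\Big|\int_{\{g\le n\}}\dv(\phi\Phi)\,dx\Big|\le M\norm\phi_\theta\norm{w_n^{-1}D'\Phi}_{L^{p'}},$$
which involves only one level at a time.

\begin{theorem}\label{thm:flux}
Let $U$ be any open subset of $\R^d$.
\begin{enumerate}[(i)]
\item For every $p$, {\rm(C)} implies {\rm(R)}, and {\rm(R)} implies {\rm(F)}.
\item If $p>1$, then {\rm(F)} implies {\rm(R)}.
\item If $p\le2$, then {\rm(R)} implies {\rm(C)}. For every $p$, {\rm(R)} implies $Y_\theta^{a,b}=X_\theta$ whenever $0<a<\theta<b<1$.
\item Part {\rm(ii)} is false for $p=1$, and the first assertion of {\rm(iii)} is false for every $p>2$, even for locally Lipschitz weights.
\end{enumerate}
In particular, \eqref{eq:SW} is equivalent to {\rm(F)} for $1<p\le2$, and to {\rm(R)} for $1\le p\le2$. The constants obtained in {\rm(ii)} and {\rm(iii)} depend only on $p,\theta,a,b,M$.
\end{theorem}

If we ask for the formula on an open interval of parameters, then on $\R^d$ both the level sets and the restriction $p\le 2$ disappear.

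\begin{theorem}\label{thm:divcurl}
Let $U=\R^d$, let $1<p<\infty$, and let $I\subset\R$ be an open interval. The following are equivalent.
\begin{enumerate}[(i)]
\item $[X_a,X_b]_\theta=X_{(1-\theta)a+\theta b}$ for all $a,b\in I$ and $\theta\in(0,1)$.
\item $(X_a,X_b)_{\theta,p}=X_{(1-\theta)a+\theta b}$ for all $a,b\in I$ and $\theta\in(0,1)$.
\item For every compact interval $J\subset I$ there is $C$ such that
\begin{equation}\label{eq:divcurl}
\Big|\int_{\R^d}g\,\dv(\phi\Phi)\,dx\Big|\le C\norm\phi_s\norm\Phi_s^*
\end{equation}
for all $s\in J$, all $\phi\in C_c^\infty(\R^d)$ and all test fields $\Phi$.
\end{enumerate}
\end{theorem}

\begin{remark}
By duality, \eqref{eq:divcurl} says that the distribution $\phi\nabla g$ equals $f-\nabla h$, where $f$ and $h$ have $L^p(\omega_s)$ norms at most $C\norm\phi_s$. The condition used in \cite{CE} is the case $h=0$. Without weights, inequalities of this type go back to the div--curl lemma of \cite{CLMS}, so \eqref{eq:divcurl} is a BMO condition adapted to $\omega_s$. Its necessity is a commutator estimate in the manner of \cite{CRW,RW}. The new point is the converse. For a converse commutator theorem in a different setting, see Kalton \cite{Ka}.
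\end{remark}

Here are two concrete consequences of these results.

\begin{theorem}\label{thm:concrete}
Let $1\le p<\infty$ and $0<\theta<1$.
\begin{enumerate}[(i)]
\item Let $U$ be open and let $g:U\to\R$ be measurable and bounded on compact sets. Then \eqref{eq:SW} holds for every pair of weights with $\omega_1/\omega_0=e^{pg}$ if and only if $g=g_1+g_2$ almost everywhere, where $g_1\in L^\infty(U)$ and $g_2$ is locally Lipschitz with $\nabla g_2\in L^\infty(U)$.
\item Let $U$ be open and convex, let $V:U\to\R$ be convex, and let $\lambda_0,\lambda_1>0$. Then \eqref{eq:SW} holds for $\omega_j=e^{-\lambda_jV}$, with constants independent of $U$ and $V$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:pre} lists the results that we quote. In \S\ref{sec:simple} we prove Theorem \ref{thm:main} and the easier parts of Theorem \ref{thm:flux}. Our two main tools, a self-improvement lemma and a random walk construction, are developed in \S\ref{sec:hard} and applied in \S\ref{sec:proofs}. Section \ref{sec:examples} contains the counterexamples, and \S\ref{sec:final} describes what remains open.

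\section{Preliminaries: interpolation spaces and correctors}\label{sec:pre}
We use the notation of \cite{BL}. In particular,
$$K(t,\phi)=\inf\{\norm\alpha_0+t\norm\beta_1:\ \phi=\alpha+\beta\},$$
and $(X_0,X_1)_{\theta,p}$ is normed by $\norm\phi_{\theta,p}=\norm{(e^{\theta n}K(e^{-n},\phi))_n}_{\ell^p}$. Recall that $K(t,\phi)\lesssim t^s\norm\phi_{[X_0,X_1]_s}$ for $0<s<1$. Interpolating the operator $D$ gives $Y_s^{a,b}\subset X_s$ with norm at most one \cite[\S3]{CE}.

For a sequence $(x_n)_{n\in\Z}$ in a Banach space $A$, let $\norm{(x_n)}_{\Lh(A)}$ be the norm of the function in $L^p(\T;A)$ with these Fourier coefficients, or $\infty$ if there is none. We quote three results.

\begin{theorem}[Cwikel \cite{Cw}; in this form, Lindemulder and Lorist \cite{LL}]\label{thm:periodic}
Let $(A_0,A_1)$ be a Banach couple and let $\lambda>0$. With constants independent of the couple,
$$\norm x_{[A_0,A_1]_\theta}\approx\inf\max_{j=0,1}\norm{(e^{\lambda(\theta-j)k}x_k)}_{\Lh(A_j)},$$
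where the infimum is over sequences in $A_0\cap A_1$ with $\sum_kx_k=x$ in $A_0+A_1$.
\end{theorem}

\begin{theorem}[\v Sne\u\i berg \cite{Sn}; see also the appendix of \cite{ABES}]\label{thm:sn}
If an operator $T:(A_0,A_1)\to(B_0,B_1)$ is bounded below from $[A_0,A_1]_s$ to $[B_0,B_1]_s$ for $s=\theta$, then it is uniformly bounded below for all $s$ near $\theta$.
\end{theorem}

\begin{theorem}[Pisier \cite{Pi}]\label{thm:type}
If $2\le q<\infty$, then every finite martingale difference sequence $(\Delta_k)$ with values in an $L^q$ space satisfies $\E\norm{\sum_k\Delta_k}^2\le c_q\sum_k\E\norm{\Delta_k}^2$.
\end{theorem}

We write $\Lh$ for $\Lh(L^p)$. Arguing at each point of $U$ separately, we have
\begin{equation}\label{eq:hat}
\Big\|\sup_n|f_n|\Big\|_{L^p}\le\norm{(f_n)}_{\Lh}\le\Big\|\sum_n|f_n|\Big\|_{L^p},
\end{equation}
and, by Parseval's identity,
\begin{equation}\label{eq:parseval}
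\norm{(f_n)}_{\Lh}\le\Big(\sum_n\norm{f_n}_{L^p}^p\Big)^{1/p}\quad\text{if }p\le2.
\end{equation}

Since $e^{(\theta-s)n}v_s=v_\theta e^{(s-\theta)(g-n)}$, the maximum defining $w_n$ is its first term on $E_n$ and its second term on $E_n^c=U\setminus E_n$. Moreover,
\begin{equation}\label{eq:gain}
e^{(\theta-s)n}v_s\le e^{-\min\{s,1-s\}|g-n|}\,w_n\qquad(0\le s\le1).
\end{equation}
Correctors $u$ at level $n$ correspond to splittings $\phi=\alpha+\beta$ through
\begin{equation}\label{eq:split}
D\alpha=\one_{E_n^c}D\phi-u,\qquad D\beta=\one_{E_n}D\phi+u.
\end{equation}
In particular $u=-D\alpha$ on $E_n$ and $u=D\beta$ on $E_n^c$. With $\delta=\min\{\theta,1-\theta\}$ it follows that
\begin{equation}\label{eq:K}
\kappa_n(\phi)\le e^{\theta n}K(e^{-n},\phi)\le2\kappa_n(\phi)+2\norm{e^{-\delta|g-n|}D\phi}_\theta.
\end{equation}
We also have $\norm{\one_{\{n-1<g\le n\}}D\phi}_\theta\le e^{1+\theta n}K(e^{-n},\phi)$ for every $\phi\in X_0+X_1$. Summing $p$-th powers gives $(X_0,X_1)_{\theta,p}\subset X_\theta$ and
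$$\norm\phi_{\theta,p}\approx\norm\phi_\theta+\norm{(\kappa_n(\phi))}_{\ell^p}.$$
So (R) is indeed equivalent to $(X_0,X_1)_{\theta,p}=X_\theta$.

\section{The interpolation space and the simpler implications}\label{sec:simple}
\begin{lemma}\label{lem:mean}
Let $a<\theta<b$ and $\phi\in X_\theta$. With constants depending only on $p,a,\theta,b$,
$$\norm\phi_{Y_\theta^{a,b}}\approx\norm\phi_\theta+\inf\max_{s=a,b}\norm{(e^{(\theta-s)n}v_su_n)}_{\Lh},$$
where the infimum is over all choices of a corrector $u_n$ at each level $n$. If one side is finite, so is the other.
\end{lemma}
\begin{proof}
For a sequence of splittings $\phi=\alpha_n+\beta_n$ put
$$A=\norm{(e^{(\theta-a)n}\alpha_n)}_{\Lh(X_a)}+\norm{(e^{(\theta-b)n}\beta_n)}_{\Lh(X_b)}.$$
We first show that $\norm\phi_{Y_\theta^{a,b}}\approx\inf A$, using Theorem \ref{thm:periodic} with $\lambda=b-a$.

Given $\phi=\sum_k\phi_k$, take $\alpha_n=\sum_{k>n}\phi_k$ and $\beta_n=\sum_{k\le n}\phi_k$. The two sequences in $A$ are convolutions of $(e^{(\theta-a)k}\phi_k)$ and $(e^{(\theta-b)k}\phi_k)$ with summable geometric sequences. As shifts are isometries of $\Lh(X_s)$, we get $\inf A\lesssim\norm\phi_{Y_\theta^{a,b}}$.

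Conversely, if $A<\infty$, put $\phi_k=\beta_k-\beta_{k-1}=\alpha_{k-1}-\alpha_k$. Then $\norm{(e^{(\theta-s)k}\phi_k)}_{\Lh(X_s)}\lesssim A$ for $s=a,b$. Also $\sum_k\phi_k=\phi$, because $\norm{\alpha_n}_a$ and $\norm{\beta_{-n}}_b$ tend to $0$ as $n\to\infty$.

Now $v_sD$ maps $X_s$ isometrically onto a closed subspace of $L^p$, so by Fej\'er's theorem $\norm{(\psi_n)}_{\Lh(X_s)}=\norm{(v_sD\psi_n)}_{\Lh}$. Insert \eqref{eq:split} in $A$. The terms containing $D\phi$ contribute $O(\norm\phi_\theta)$, by \eqref{eq:hat} and the pointwise bound
$$\sum_n\big(e^{(\theta-a)n}v_a\one_{E_n^c}+e^{(\theta-b)n}v_b\one_{E_n}\big)\lesssim v_\theta.$$
Since $\norm\phi_\theta\le\norm\phi_{Y_\theta^{a,b}}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By the theorem of M.~Riesz, indicator functions of half-lines in $\Z$ are uniformly bounded Fourier multipliers on $L^p(\T)$. By averaging, so are all monotone sequences with values in $[0,1]$. For fixed $x$, the sequences $\one_{E_n}(x)$, $\one_{E_n^c}(x)$ and $e^{(\theta-j)n}v_j(x)/w_n(x)$, $j=0,1$, are of this kind. Since $w_n=\one_{E_n}e^{\theta n}v_0+\one_{E_n^c}e^{(\theta-1)n}v_1$, we obtain
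$$\max_{j=0,1}\norm{(e^{(\theta-j)n}v_ju_n)}_{\Lh}\approx\norm{(w_nu_n)}_{\Lh}.$$
Let $H\in L^p(U\times\T)$ have Fourier coefficients $w_nu_n$. By \eqref{eq:corr}, the $u_n$ are correctors exactly when integration against $H$ extends the functional
$$\sum_ne^{-int}w_n^{-1}D'\Phi_n\longmapsto-\sum_n\int_{E_n}\dv(\phi\Phi_n)\,dx.$$
By the Hahn--Banach theorem the least norm of such an $H$ is $[\phi]$. Now apply Lemma \ref{lem:mean} with $a=0$, $b=1$. The formula for $p=2$ follows from Parseval's identity and \eqref{eq:flux}.

(ii) Let $F$ belong to Calder\'on's space $\mathcal F(X_0,X_1)$, with $F(\theta)=\phi$, and put
$$B(z)=\int_Ue^{(z-\theta)g}\,DF(z)\cdot D'\Phi\,dx.$$
As $\Phi$ has compact support, $B$ is bounded and continuous for $0\le\re z\le1$ and analytic inside. When $\re z=j\in\{0,1\}$ we have $|e^{(z-\theta)g}|=v_j/v_\theta$. Hence $|B|\le\norm F_{\mathcal F}\norm\Phi_\theta^*$ on the whole strip. Since $\int DF'(\theta)\cdot D'\Phi\,dx=0$, we have $B'(\theta)=\int g\dv(\phi\Phi)\,dx$, and Cauchy's estimate gives the result.

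(iii) As in \cite{CE}, take $F(z)=e^{(z-\theta)^2-(z-\theta)g}\phi$. On the strip,
$$v_{\re z}|DF(z)|\le Cv_\theta\big(|D\phi|+|(0,\phi\nabla g)|\big),$$
and the right side is in $L^p$. By dominated convergence, $t\mapsto F(j+it)$ is continuous into $X_j$, with the required bound.

Here and below let $\chi(t)=\min\{1,\max\{0,t\}\}$. We have $v_0\le v_{\re z}$ where $g\ge0$, and $v_1\le e\,v_{\re z}$ where $g\le1$. So, again by dominated convergence, $\chi(g)F$ and $(1-\chi(g))F$ are bounded continuous maps of the strip into $X_0$ and $X_1$ respectively. They are analytic inside, by the theorems of Fubini and Morera. Thus $F\in\mathcal F(X_0,X_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}, parts {\rm(i)} and {\rm(iii)}]
(i) Clearly (R) implies (F). Assume (C) and let $\phi\in X_\theta$. By Lemma \ref{lem:mean} and \eqref{eq:hat} there are correctors with $\norm{\sup_nw_n|u_n|}_{L^p}\lesssim\norm\phi_\theta$. As in the proof of that lemma, $\phi=\sum_k\phi_k$ in $X_0+X_1$, where $\phi_k\in X_0\cap X_1$ and
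$$D\phi_k=\one_{\{k-1<g\le k\}}D\phi+u_k-u_{k-1}.$$
Theorem \ref{thm:sn}, applied to $D$, gives $\epsilon>0$ such that $\norm\psi_{[X_0,X_1]_s}\lesssim\norm\psi_s$ for $\psi\in X_0\cap X_1$ and $s=\theta\pm\epsilon\in(0,1)$. Put $c_k=\max_{s=\theta\pm\epsilon}e^{(\theta-s)k}\norm{\phi_k}_s$. By \eqref{eq:gain}, $\norm{(c_k)}_{\ell^p}\lesssim\norm\phi_\theta$. Finally,
$$e^{\theta n}K(e^{-n},\phi)\lesssim\sum_k\min_{s=\theta\pm\epsilon}e^{(\theta-s)n}\norm{\phi_k}_s\le\sum_ke^{-\epsilon|n-k|}c_k,$$
and (R) follows from Young's inequality and \eqref{eq:K}.

(iii) Choose correctors with $\sum_n\norm{w_nu_n}_{L^p}^p\lesssim\norm\phi_\theta^p$. If $p\le2$, then \eqref{eq:parseval} and Lemma \ref{lem:mean} give (C); this is Peetre's Fourier type argument \cite{Pe}. For any $p$ and $0<s<1$, \eqref{eq:gain} and H\"older's inequality give the pointwise bound
$$\sum_ne^{(\theta-s)n}v_s|u_n|\lesssim\Big(\sum_n|w_nu_n|^p\Big)^{1/p}.$$
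Using it for $s=a,b$, together with \eqref{eq:hat} and Lemma \ref{lem:mean}, we get $Y_\theta^{a,b}=X_\theta$.
\end{proof}

\section{Towards the difficult implications}\label{sec:hard}
We shall apply the results of this section both to functions and to vector fields, so we use a more general notation. Let $\mu$ be a measure, $\gamma$ a real measurable function and $1<q<\infty$. Write
$$\norm f=\norm f_{L^q(\mu)},\qquad |f|_s=\norm{e^{s\gamma}f}.$$
Let $a<b$, and let $Z$ be a linear space of functions with $|f|_a+|f|_b<\infty$. For $n\in\Z$ define a norm on $Z$ by
$$k_n(f)=\inf\{e^{-an}|\alpha|_a+e^{-bn}|\beta|_b:\ \alpha,\beta\in Z,\ \alpha+\beta=f\}.$$
Both subsections concern the inequality
\begin{equation}\label{eq:weak}
k_n(f)\le Me^{-sn}|f|_s\qquad(f\in Z,\ n\in\Z).
\end{equation}

\subsection{From one level to all levels}
The next lemma shows that \eqref{eq:weak} can automatically be summed over $n$. The use of slowly varying cut-offs followed by absorption is in the spirit of Sj\"ostrand's proof of Wiener's lemma \cite{Sj}.

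\begin{lemma}\label{lem:self}
Let $\delta>0$ and $J\subset[a+\delta,b-\delta]$, and suppose that \eqref{eq:weak} holds for all $s\in J$. There are $N$ and $C$, depending only on $q,\delta,M$, with the following property. If $h\in C^1(\R)$, and $h'$ takes values in $J$ and is $N^{-2}$-Lipschitz, then
$$\big\|(e^{h(n)}k_n(f))_n\big\|_{\ell^q}\le C\norm{e^{h(\gamma)}f}\qquad(f\in Z).$$
\end{lemma}
\begin{proof}
Implicit constants depend only on $q,\delta,M$; the integer $N$ is chosen at the end. Let $f\ne0$, $c_n=e^{h(n)}k_n(f)$ and $S=\norm{(c_n)}_{\ell^q}$. Since $k_n(f)\le\min\{e^{-an}|f|_a,e^{-bn}|f|_b\}$, we have $S<\infty$.

Choose splittings $f=\alpha_n+\beta_n$ in $Z$ with $e^{-an}|\alpha_n|_a+e^{-bn}|\beta_n|_b\le2k_n(f)$. The function $u_n=\beta_n-\one_{\{\gamma\le n\}}f$ equals $-\alpha_n$ where $\gamma\le n$ and $\beta_n$ elsewhere. Therefore
\begin{equation}\label{eq:tails}
\big|e^{\delta|\gamma-n|}u_n\big|_s\le2e^{sn}k_n(f)\qquad(s\in J).
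\end{equation}
The sums $\sum_ne^{-q'\delta|t-n|}$ are bounded in $t$. So H\"older's inequality gives, for every finite set $\Lambda\subset\Z$,
\begin{equation}\label{eq:orth}
\Big|\sum_{n\in\Lambda}|u_n|\Big|_s\lesssim\Big(\sum_{n\in\Lambda}\big|e^{\delta|\gamma-n|}u_n\big|_s^q\Big)^{1/q}.
\end{equation}

Fix $m\in\Z$ and write $f=f'+f''$, where
$$f'=\frac1N\sum_{i=1}^N(\beta_{m+i}-\beta_{m-i}),\qquad f''=\frac1N\sum_{i=1}^N(\alpha_{m+i}+\beta_{m-i}).$$
We have $k_m(\alpha_{m+i})\le2e^{ai}k_{m+i}(f)$ and $k_m(\beta_{m-i})\le2e^{-bi}k_{m-i}(f)$. Since $a+\delta\le h'\le b-\delta$,
\begin{equation}\label{eq:far}
e^{h(m)}k_m(f'')\le\frac2N\sum_{i=1}^Ne^{-\delta i}(c_{m+i}+c_{m-i}).
\end{equation}
For the other part we have, pointwise,
$$|f'|\le\one_{\{|\gamma-m|\le N\}}|f|+\frac1N\sum_{|n-m|\le N}|u_n|.$$
Take $s=h'(m)$, so that $|h(t)-h(m)-s(t-m)|\le1$ for $|t-m|\le N$. Then \eqref{eq:weak}, \eqref{eq:tails} and \eqref{eq:orth} give
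\begin{equation}\label{eq:near}
e^{h(m)}k_m(f')\lesssim\norm{\one_{\{|\gamma-m|\le N\}}e^{h(\gamma)}f}+\frac1N\Big(\sum_{|n-m|\le N}c_n^q\Big)^{1/q}.
\end{equation}
Add \eqref{eq:far} and \eqref{eq:near} and take the $\ell^q$ norm in $m$. The result is
$$S\lesssim N^{1/q}\norm{e^{h(\gamma)}f}+N^{1/q-1}S.$$
Because $q>1$, the last term can be absorbed when $N$ is large.
\end{proof}

\subsection{From the div--curl inequality to one level}\label{subsec:walk}
In this subsection $U=\R^d$ and $1<p<\infty$. We work on whichever side of the duality has exponent at least $2$.
\begin{itemize}
\item If $p\ge2$, let $q=p$, $\gamma=g$ and $d\mu=v_0^q\,dx$, and let $\widetilde Z$ consist of all functions in $L^q_{loc}$ of the form $D\phi$. Then $|D\phi|_s=\norm\phi_s$.
\item If $p<2$, let $q=p'$, $\gamma=-g$ and $d\mu=v_0^{-q}\,dx$, and let $\widetilde Z$ consist of all functions in $L^q_{loc}$ of the form $D'\Phi$, with distributional divergence. Then $|D'\Phi|_s=\norm\Phi_s^*$.
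\end{itemize}
In both cases $Z$ is the space of compactly supported elements of $\widetilde Z$.

\begin{prop}\label{prop:walk}
Suppose that \eqref{eq:divcurl} holds with constant $C$ for all $s\in[a,b]$. Then \eqref{eq:weak} holds for all $s\in[a,b]$, with $M$ depending only on $C$, $p$, $d$ and $b-a$.
\end{prop}

The hypothesis allows us to move $s$ slightly, in any complex direction, while adjusting $f$ so that its norm hardly changes. We iterate this along a random walk, obtaining a discrete analogue of an analytic martingale (cf.\ \cite{Ed}). A weak damping confines the process to a ball, on which $\gamma$ is bounded.

\begin{proof}
\emph{Step 1: preparations.} By mollification, \eqref{eq:divcurl} remains true when the factor on the side we have chosen is any $f\in Z$. The space $\widetilde Z$ is the annihilator in $L^q_{loc}$ of the smooth, compactly supported factors on the other side. So the Hahn--Banach theorem provides, for each $f\in Z$ and $s\in[a,b]$, a function $y$ with
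\begin{equation}\label{eq:comm}
|y|_s\le C|f|_s,\qquad \gamma f-y\in\widetilde Z.
\end{equation}

For a compactly supported Lipschitz function $\eta$ and $f=(f^0,f^1)$, with $f^0$ scalar, put
$$T_\eta f=\begin{cases}(\eta f^0,\ \eta f^1+f^0\nabla\eta)&\text{if }p\ge2,\\ (\eta f^0+f^1\cdot\nabla\eta,\ \eta f^1)&\text{if }p<2.\end{cases}$$
By the Leibniz rule, $T_\eta\widetilde Z\subset Z$ and $T_{\eta_1}T_{\eta_2}=T_{\eta_1\eta_2}$. The operator $T_\eta$ commutes with multiplication by scalar functions of $x$. Its norm on any weighted $L^q$ space is at most $\norm\eta_{L^\infty}+d\norm{\nabla\eta}_{L^\infty}$.

Let $\ell$ be a non-zero linear functional on $\widetilde Z$ which is \emph{local}, meaning that $|\ell(f)|$ is bounded by a multiple of $\norm f_{L^q(B)}$ for some ball $B$. The function
$$\nu(s)=\sup\{|\ell(f)|:\ f\in Z,\ |f|_s\le1\}$$
is positive and locally bounded. We claim that there is $\rho>0$, depending only on $C,p,d$, such that
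\begin{equation}\label{eq:max}
\sup_{[s_0,s_1]}\nu\le3\max\{\nu(s_0),\nu(s_1)\}\quad\text{if }[s_0,s_1]\subset[a,b]\text{ and }s_1-s_0\le\rho.
\end{equation}

\emph{Step 2: the random walk.} Fix $f\in Z$ and $s\in(s_0,s_1)$ with $(s-s_0)/(s_1-s_0)$ rational. There are arbitrarily small $\epsilon>0$ with $s_0,s_1\in s+\epsilon\Z$, and we use only such $\epsilon$. Choose $R$ so that the open ball $B_R$ about the origin contains $B$ and $\supp f$. Put
$$\varrho(x)=\chi(R+1-|x|),\qquad\eta=\exp(1-\varrho^{-4}),$$
with $\eta=0$ where $\varrho=0$. Then $\eta=1$ on $B_R$, and for $0<t\le1$
$$|\nabla\eta^t|\le4e\,t\varrho^{-5}e^{-t\varrho^{-4}}\le5t^{-1/4}.$$
So the operator $T=T_{\eta^{\epsilon^2}}$ satisfies $Tf=f$, $\ell\circ T=\ell$, and
\begin{equation}\label{eq:powers}
\norm{T^j}\le6d\,(j\epsilon^2)^{-1/4}\qquad(1\le j\le\epsilon^{-2}).
\end{equation}

We define random $z_k\in\C$ and $f_k\in Z$, starting from $z_0=s$ and $f_0=f$. Given the history up to time $k$, choose $y_k$ as in \eqref{eq:comm} for $f_k$ and the parameter $\re z_k$. If $\re z_k\in\{s_0,s_1\}$, put $\xi_k=0$. Otherwise choose $\xi_k$ uniformly from $\{\pm\epsilon,\pm i\epsilon\}$. Set
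$$z_{k+1}=z_k+\xi_k,\qquad f_{k+1}=T\big(f_k-\xi_k(\gamma f_k-y_k)\big).$$
There are finitely many histories of each length, so no question of measurability arises. We have $\re z_k\in[s_0,s_1]$, and $\ell(f_k)$ is a martingale.

\emph{Step 3: the size of the process.} Put $x_k=e^{z_k\gamma}f_k$, so that $\norm{x_k}=|f_k|_{\re z_k}$. Both $x_k$ and the matrix defining $T$ vanish outside $B_{R+1}$, and
$$x_{k+1}=T\Big[e^{\xi_k\gamma}\big((1-\xi_k\gamma)x_k+\xi_k\one_{B_{R+1}}e^{z_k\gamma}y_k\big)\Big].$$
Expand the square bracket in powers of $\xi_k$. The constant term is $x_k$, and the coefficient of $\xi_k$ has norm at most $C\norm{x_k}$. The norms of the remaining coefficients have sum at most $A\norm{x_k}$, where $A$ depends only on $C$ and $\sup_{B_{R+1}}|\gamma|$.

Let $\Delta_k$ be the sum of the terms of degrees $1,2,3$, and let $r_k$ be the sum of the higher terms. The conditional mean of $\Delta_k$ is zero. If $\epsilon$ is small in terms of $A$, then
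$$\norm{\Delta_k}\le(C+1)\epsilon\norm{x_k},\qquad\norm{r_k}\le\epsilon^2\norm{x_k}.$$
Since $Tx_0=x_0$, iteration gives
$$x_j=x_0+\sum_{k<j}T^{j-k}\Delta_k+\sum_{k<j}T^{j-k}r_k.$$
Let $0<\tau\le1$ and $m\epsilon^2\le\tau$, and put $S=\max_{j\le m}(\E\norm{x_j}^2)^{1/2}$. Apply Theorem \ref{thm:type} to the first sum and the triangle inequality to the second. By \eqref{eq:powers},
\begin{align*}
S&\le\norm{x_0}+c(C+1)\Big(\sum_{j=1}^m\epsilon^2(j\epsilon^2)^{-1/2}\Big)^{1/2}S+c\sum_{j=1}^m\epsilon^2(j\epsilon^2)^{-1/4}S\\
&\le\norm{x_0}+c'(C+1)\tau^{1/4}S,
\end{align*}
where $c,c'$ depend only on $p,d$. We fix $\tau=\tau(C,p,d)$ so small that this gives $S\le2|f|_s$. For small $\epsilon$ we can take $m$ with $\tau/2\le m\epsilon^2\le\tau$.

\emph{Step 4: proof of \eqref{eq:max}.} Let $P$ be the probability that $\re z_m\notin\{s_0,s_1\}$. Each step taken before stopping adds $\epsilon^2/2$ to the variance of $\re z_k$. Hence
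$$\rho^2\ge\E(\re z_m-s)^2\ge\tfrac12m\epsilon^2P\ge\tfrac14\tau P.$$
Choose $\rho^2=\tau/32$, so that $P\le1/8$. Since $|\ell(f)|=|\E\ell(f_m)|\le\E[\nu(\re z_m)\norm{x_m}]$, the Cauchy--Schwarz inequality gives
$$|\ell(f)|^2\le4|f|_s^2\Big(\max\{\nu(s_0),\nu(s_1)\}^2+\tfrac18\sup_{[s_0,s_1]}\nu^2\Big).$$
This extends to all $s\in[s_0,s_1]$, because $|f|_s$ is continuous in $s$. Taking suprema over $f$ and $s$ and absorbing the last term proves \eqref{eq:max}.

\emph{Step 5: conclusion.} For real $\lambda$, replacing $\gamma$ by $\gamma-\lambda$ preserves \eqref{eq:comm} and multiplies $\nu(s)$ by $e^{\lambda s}$. So \eqref{eq:max} shows that, on every subinterval of length at most $\rho$, the function $\log\nu$ exceeds its chord by at most $\log3$.

Let $\psi$ be $\log\nu$ minus its chord over $[a,b]$. Divide $[a,b]$ into $L$ equal parts of length at most $\rho/2$, by points $t_0,\dots,t_L$. The sequence $\psi(t_j)-j(L-j)\log3$ is convex and vanishes at both ends. Hence $\psi\le(1+L^2/4)\log3=:\log M_0$ on $[a,b]$.

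Now let $0\ne f\in Z$ and $n\in\Z$. Choose a linear functional $\ell_0$ on $Z$ with $|\ell_0|\le k_n$ and $\ell_0(f)=k_n(f)$. Choose $\eta_0\in C_c^\infty$ equal to $1$ near $\supp f$, with $\norm{\eta_0}_{L^\infty}+d\norm{\nabla\eta_0}_{L^\infty}\le2$. Then $\ell=\ell_0\circ T_{\eta_0}$ is local, with $\nu(a)\le2e^{-an}$ and $\nu(b)\le2e^{-bn}$. Therefore
$$k_n(f)=\ell(f)\le\nu(s)|f|_s\le2M_0e^{-sn}|f|_s,$$
which is \eqref{eq:weak}.
\end{proof}

\section{Proofs of the two criteria, and of their consequences}\label{sec:proofs}
\begin{proof}[Proof of Theorem \ref{thm:flux}, part {\rm(ii)}]
Take $q=p$, $\gamma=g$, $d\mu=\omega_0\,dx$, $a=0$, $b=1$ and $Z=D(X_0\cap X_1)$. If $\phi\in X_0\cap X_1$ is split as $\alpha+\beta$ with $\alpha\in X_0$ and $\beta\in X_1$, then both parts lie in $X_0\cap X_1$. Hence $k_n(D\phi)=K(e^{-n},\phi)$. By (F) and \eqref{eq:K}, inequality \eqref{eq:weak} holds for $s=\theta$. Lemma \ref{lem:self}, with $J=\{\theta\}$ and $h(t)=\theta t$, gives
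$$\norm\phi_{\theta,p}\lesssim\norm\phi_\theta\qquad(\phi\in X_0\cap X_1).$$
The space $(X_0,X_1)_{\theta,p}$ is complete and embeds in $X_\theta$, so it remains to show that $X_0\cap X_1$ is dense in $X_\theta$.

Given $\phi\in X_\theta$, use (F) to choose correctors with $\sup_n\norm{w_nu_n}_{L^p}<\infty$. The splittings \eqref{eq:split} then have $\alpha_n\in X_0$ and $\beta_n\in X_1$. So $\psi_N=\frac1N\sum_{n=1}^N(\beta_n-\beta_{-n})$ lies in $X_0\cap X_1$, and
$$D\psi_N=\frac1N\sum_{n=1}^N\one_{\{-n<g\le n\}}D\phi+\frac1N\sum_{n=1}^N(u_n-u_{-n}).$$
In the norm $\norm\cdot_\theta$, the first term tends to $D\phi$ by dominated convergence. The second is $O(N^{1/p-1})$ by \eqref{eq:gain} and by \eqref{eq:orth}, which holds for arbitrary functions $u_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divcurl}]
Since $I$ is open, the equivalence of (i) and (ii) follows from parts (i) and (iii) of Theorem \ref{thm:flux}.

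Assume (i), and choose $a,b\in I$ with $J\subset(a,b)$. By Theorem \ref{thm:sn} and compactness, the norms of $Y_s^{a,b}$ and $X_s$ are equivalent uniformly for $s\in J$. Theorem \ref{thm:main}(ii), applied to the weights $\omega_a,\omega_b$, gives (iii).

Assume (iii); we prove (ii). An affine change of the parameter $s$ only multiplies $g$ by a constant. So by Theorem \ref{thm:flux}(ii) it suffices to prove (F) when $[0,1]\subset I$. We use the notation of \S\ref{subsec:walk}.

Suppose that $p\ge2$. Proposition \ref{prop:walk} on $[0,1]$ and \eqref{eq:K} give the flux inequality for compactly supported $\phi$. For general $\phi\in X_\theta$ and a given test field $\Phi$, apply it to $\eta\phi$, where $\eta\in C_c^\infty$ equals $1$ near $\supp\Phi$ and $\norm{T_\eta}\le2$. This proves (F).

Suppose that $p<2$, and choose $a<0$ and $b>1$ in $I$. By Proposition \ref{prop:walk} we may apply Lemma \ref{lem:self} with $J=[0,1]$. Choose $h_0$ satisfying the hypotheses of that lemma and $|h_0(t)-\min\{0,t\}|\le N^2$. Fix $n$ and a test field $\Phi$, and take $h(t)=h_0(t+n)$. Since
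$$w_n^{-1}=v_0^{-1}e^{-\theta n}e^{\min\{0,\gamma+n\}},$$
the term with index $-n$ in the lemma gives $k_{-n}(D'\Phi)\lesssim e^{\theta n}\norm{w_n^{-1}D'\Phi}_{L^{p'}}$. Thus $\Phi=\Phi_a+\Phi_b$, where $D'\Phi_a,D'\Phi_b\in Z$ and
$$e^{(a-\theta)n}\norm{\Phi_a}_a^*+e^{(b-\theta)n}\norm{\Phi_b}_b^*\lesssim\norm{w_n^{-1}D'\Phi}_{L^{p'}}.$$
For $\phi\in X_\theta$ we have $\int_{\R^d}D\phi\cdot D'\Phi_a\,dx=0$, by mollification. Therefore
$$\int_{E_n}\dv(\phi\Phi)\,dx=-\int_{E_n^c}D\phi\cdot D'\Phi_a\,dx+\int_{E_n}D\phi\cdot D'\Phi_b\,dx.$$
Now $v_a\le e^{(a-\theta)n}v_\theta$ on $E_n^c$ and $v_b\le e^{(b-\theta)n}v_\theta$ on $E_n$. So H\"older's inequality gives (F).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concrete}]
(i) If $g=g_1+g_2$, replace $\omega_1$ by $\omega_0e^{pg_2}$. This changes none of the spaces $X_s$. For the new weights $\mathcal W^p=X_\theta$, so \eqref{eq:SW} follows from Theorem \ref{thm:main}(iii).

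Suppose that $g$ has no such decomposition. Then no inequality
\begin{equation}\label{eq:L1}
\Big|\int_Ug\dv\Phi\,dx\Big|\le C\norm{D'\Phi}_{L^1}
\end{equation}
holds for all test fields, since the Hahn--Banach theorem would give bounded real $g_1$ and $f$ with $\nabla(g-g_1)=-f$. Nor can \eqref{eq:L1} hold for all test fields supported outside a fixed compact subset of $U$. Indeed, we could then recover the general case by writing $\Phi=\eta\Phi+(1-\eta)\Phi$ with a fixed cut-off $\eta$, because $g$ is locally bounded.

We can therefore choose, inductively, test fields $\Phi_k$ and functions $\phi_k\in C_c^\infty(U)$ such that the sets $\supp\phi_k$ are disjoint and locally finite in $U$, $\phi_k=1$ near $\supp\Phi_k$, and
$$\norm{D'\Phi_k}_{L^1}=1,\qquad\Big|\int_Ug\dv\Phi_k\,dx\Big|\ge k.$$
On $\supp\phi_k$ let $\omega_\theta$ be $\epsilon_k$ plus the sum of the moduli of the components of $D'\Phi_k$, and elsewhere let $\omega_\theta=1$. The weights $\omega_j=\omega_\theta e^{p(j-\theta)g}$ satisfy the compact boundedness condition. We have $\norm{\Phi_k}_\theta^*\le1$, and $\norm{\phi_k}_\theta\le2$ if $\epsilon_k>0$ is small enough. By Theorem \ref{thm:main}(ii), \eqref{eq:SW} fails.

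(ii) We may assume $\lambda_0>\lambda_1$. Then $g=(\lambda_0-\lambda_1)V/p$ is convex and $v_s=e^{-(c-s)g}$, where $c=\lambda_0/(\lambda_0-\lambda_1)>1$. We verify (R).

If $E_n$ is empty, then $\kappa_n=0$. Otherwise let $\pi$ be the nearest point projection of $\R^d$ onto the convex set $\overline{E_n}$, and put
$$\Psi(x)=(1-\epsilon)\pi(x)+\epsilon x,\qquad\epsilon=(c-1)/c=\lambda_1/\lambda_0.$$
As $\pi$ is monotone and $1$-Lipschitz, $\epsilon|x-x'|\le|\Psi(x)-\Psi(x')|\le|x-x'|$. The map $\Psi$ sends $U$ into $U$, fixes $E_n$ pointwise, and sends $E_n^c$ into $E_n^c$. So $u=\one_{E_n^c}D(\phi\circ\Psi)$ is a corrector for $\phi\in X_\theta$.

By convexity, approximating $\pi(x)$ by points of $E_n$, we have $g(\Psi(x))-n\le\epsilon(g(x)-n)$. Hence, for $x\in E_n^c$,
$$w_n(x)=e^{(\theta-c)n}e^{-(c-1)(g(x)-n)}\le e^{(\theta-c)n}e^{-c(g(\Psi(x))-n)}=e^{\theta n}v_0(\Psi(x)).$$
A change of variables now gives
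$$\kappa_n(\phi)\le C_d\,\epsilon^{-d/p}\norm{\one_{\{g>n\}}e^{-\theta(g-n)}D\phi}_\theta,$$
and summing $p$-th powers proves (R). This argument applies to all positive exponents and all $\theta$, in particular to the exponents $2\lambda_0$ and $\lambda_1/2$. The second assertion of Theorem \ref{thm:flux}(iii) then gives \eqref{eq:SW} for $\lambda_0$ and $\lambda_1$.
\end{proof}

\section{More about the flux condition}\label{sec:examples}
The two examples of this section prove Theorem \ref{thm:flux}(iv).

\subsection{Can the formula fail for smooth weights?}
It can. Let $U=\R$, $\omega_0=e^{-x^2}$, $\omega_1=e^{x^2}$ and $\theta=1/2$. Then $\omega_\theta=1$, $g=2x^2/p$, and
$$\int_\R g\,(\phi\Phi)'\,dx=-\frac4p\int_\R x\,\phi\Phi\,dx.$$
This is unbounded when $\phi=\Phi$ runs over the translates of a real bump function. By Theorem \ref{thm:main}(ii), (C) fails for every $p$.

For $p=1$ it follows that (R) fails too, but (F) holds. Indeed, $\beta=(1-\chi(g-n))\phi$ gives a corrector supported in $\{n<g<n+1\}$, where $w_n\le e$. Hence
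$$\kappa_n(\phi)\lesssim\norm\phi_{W^{1,1}(\R)}+\norm\phi_{L^\infty}\int_{\{n<g<n+1\}}|g'|\,dx\lesssim\norm\phi_{W^{1,1}(\R)}.$$

\subsection{Is the flux condition sufficient when $p>2$?}
It is not, for any $\theta$. The example imitates the difference between Besov and Triebel--Lizorkin spaces on the boundary of a tree. For $N\ge3$ let
$$U_N=\big((0,1)\times(0,2N)\big)\setminus\bigcup_{k=1}^N\big(2^{-k}\Z\times[k,2N)\big),$$
with coordinates $(x,y)$, and put
$$v_0=e^y,\qquad v_1=e^{2\max\{0,y-N\}},\qquad\text{so that}\quad g=-\min\{y,2N-y\}.$$
Shrink $U_N$, together with its weights, by the factor $\sigma=e^{-2N}$, and let $U\subset\R^2$ be a union of disjoint translates of the resulting sets. It suffices to show that (F) holds on these pieces uniformly in $N$, while the constants in (C) are unbounded. We work in the original coordinates. There, up to a factor common to all the norms, $D\phi$ becomes $(\sigma\phi,\nabla\phi)$.

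For $0\le k<2N$ the layer $S_k=U_N\cap\{k<y<k+1\}$ is a union of rectangles of height $1$ and width $2^{-\min\{k,N\}}$. Let $A_k\phi(x)$ be the mean of $\phi$ over the rectangle of $S_k$ lying above $x$, and let $G_k=\norm{\nabla\phi}_{L^p(S_k)}$. Poincar\'e's inequality and integration along vertical lines give
\begin{equation}\label{eq:poin}
\norm{\phi-A_k\phi}_{L^p(S_k)}\lesssim G_k,\qquad\norm{A_{k+1}\phi-A_k\phi}_{L^p(0,1)}\lesssim G_k+G_{k+1}.
\end{equation}
Note also that $\sigma v_s\approx1$ on $S_{2N-1}$ for $0\le s\le1$.

\emph{Verification of {\rm(F)}.} Let $\norm\phi_\theta=1$. Then $G_i\lesssim e^{-(1-\theta)i}$ and $\norm\phi_{L^p(S_{2N-1})}\lesssim1$. By \eqref{eq:poin}, whenever $0\le k\le i<2N$,
\begin{equation}\label{eq:layers}
\begin{gathered}
\norm{\phi-A_k\phi}_{L^p(S_i)}+\norm{A_i\phi-A_k\phi}_{L^p(0,1)}\lesssim e^{-(1-\theta)k},\\
\norm\phi_{L^p(S_i)}+\norm{A_i\phi}_{L^p(0,1)}\lesssim1.
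\end{gathered}
\end{equation}
We have $\kappa_n(\phi)=0$ unless $n=-k$ with $1\le k<N$. In that case $E_n=\{k\le y\le l\}$, where $l=2N-k$. Take
$$\beta=\chi(y-k)(\phi-A_k\phi)-\chi(y-l)(\phi-A_l\phi).$$
The gradient part of the corresponding corrector is supported in $S_k\cup S_l$, where $w_n\approx v_\theta$. By \eqref{eq:poin} it contributes $O(1)$ to $\kappa_n(\phi)$.

The scalar part $\beta-\one_{E_n}\phi$ vanishes for $y<k$, and is measured with the weight $\sigma w_n$. On each layer in $E_n$ its $L^p$ norm is $O(1)$ by \eqref{eq:layers}, and there $\sigma w_n\le e^{y-2N}$. On each layer above $E_n$ its norm is $O(e^{-(1-\theta)k})$, and there $\sigma w_n=e^{(1-\theta)k}e^{2(y-2N)}$. Summing over the layers gives $\kappa_n(\phi)\lesssim1$. So (F) holds on $U$, and hence so does (R).

\emph{Failure of {\rm(C)}.} Let $\varepsilon_k(x)=(-1)^{\lfloor2^kx\rfloor}$ be the Rademacher functions, and put $c_k(\phi)=\int_0^1\varepsilon_k\,A_{2N-1}\phi\,dx$ for $1\le k<N$. Since $p>2$, Bessel's inequality gives $\norm{(c_k(\phi))}_{\ell^2}\lesssim\norm\phi_1$. Since $A_{k-1}\phi$ is orthogonal to $\varepsilon_k$, \eqref{eq:poin} gives $|c_k(\phi)|\lesssim\sum_{i\ge k-1}G_i$, and so $\norm{(e^kc_k(\phi))}_{\ell^p}\lesssim\norm\phi_0$. By interpolation,
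$$\norm{(e^{(1-\theta)k}c_k(\phi))}_{\ell^r}\lesssim\norm\phi_{[X_0,X_1]_\theta},\qquad\frac1r=\frac{1-\theta}p+\frac\theta2>\frac1p.$$
The function $\phi=\sum_{k=1}^{N-1}e^{-(1-\theta)k}\varepsilon_k(x)\chi(y-k)$ has $\norm\phi_\theta\lesssim N^{1/p}$ and $c_k(\phi)=e^{-(1-\theta)k}$. Hence $\norm\phi_{[X_0,X_1]_\theta}\gtrsim N^{1/r}$, and (C) fails on $U$.

\section{Final remarks}\label{sec:final}
\subsection{Other open sets}
Theorem \ref{thm:divcurl} does not carry over unchanged to arbitrary $U$. Take $U=(0,1)$, $\omega_s=x^{-1-s}$ and $I=(-\frac12,\frac12)$. Hardy's inequality gives \eqref{eq:divcurl} for $\phi\in C_c^\infty(U)$, uniformly for $s\in I$. However, if $a<s<0<b$ lie in $I$, then $\phi\mapsto\phi(0+)$ is a non-zero continuous functional on $X_s$ which vanishes on $X_b$. So $X_a\cap X_b$ is not dense in $X_s$, and $Y_s^{a,b}\ne X_s$.

For general $U$ and $1<p<\infty$, Theorem \ref{thm:flux} supplies the substitute. The spaces $X_s$, $s\in I$, form a complex interpolation scale if and only if (F) holds for all pairs $\omega_a,\omega_b$ with $a,b\in I$ and all $\theta$.

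\subsection{Open problems}
We have not settled the following two questions.

\begin{ques*}
Is \eqref{eq:divcurl} sufficient when $p=1$? Our proof of its necessity covers this case, but \S\ref{sec:hard} needs $1<p<\infty$.
\end{ques*}
\begin{ques*}
Is there a version of Theorem \ref{thm:divcurl} for $W^{1,p_0}(\R^d,\omega_0)$ and $W^{1,p_1}(\R^d,\omega_1)$ with $p_0\ne p_1$?
\end{ques*}

\end{document}
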